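\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\qede}{\hspace*{\fill}$\Diamond$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\def\DR{\mathop{\rm DR}\nolimits}

\title{Global Convergence of the Douglas--Rachford Method\\
for NP-Complete Feasibility Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Douglas--Rachford algorithm is a well-known heuristic for combinatorial feasibility problems, on which it is also known to cycle. We show that cycling can always be removed by changing the description of the problem, with no change to the algorithm. Every system of integer linear inequalities in binary variables has an explicit product space formulation, of polynomial size and with projections computable in polynomial time, for which the method reaches a fixed point in finitely many steps from every initial point whenever a solution exists. The formulation weakens the constraints by small weights. A geometric sequence of weights gives an explicit iteration bound, which is polynomial for satisfiability problems of bounded treewidth. Almost every weight vector also works once it is scaled down. Finally, we prove that deciding global convergence for a given finite set and polyhedron is PSPACE-hard, even when a common point is supplied.
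\end{abstract}

\paragraph*{Keywords} Douglas--Rachford algorithm, global convergence, feasibility problem, binary program, satisfiability, non-convex
\paragraph*{MSC2020:} 90C26, 90C09, 65K05, 68Q17

\section{Introduction}
Experiments over the past two decades have shown that the \emph{Douglas--Rachford method} can solve hard combinatorial problems, among them boolean satisfiability \cite{ERT,GE}, Sudoku \cite{ABTcomb,ERT} and graph coloring \cite{AC}. The outcome depends heavily on how the problem is written as an intersection of sets, and a poor choice can trap the iterates in a cycle. Surveys are given in \cite{ACT,LS}.

Most of the theory for non-convex sets is local \cite{BN,HL,Lal,TL}. It says little about a discrete problem, where an initial point close to a solution already reveals that solution. Damped versions of the method enjoy global guarantees, but these concern stationary points, which need not be feasible \cite{LP}. For the method itself, global results have been obtained in special geometries, such as a sphere and a line \cite{BS,AB,Benoist}, a hyperplane and the graph of a suitable function \cite{DT}, and certain pairs for which convergence is finite \cite{BD}.

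The closest predecessor of this work is the theorem of Arag\'on Artacho, Borwein and Tam \cite{ABT}, by which the method finds a point in the intersection of a half-space and any finite set that meets it. That theorem covers the knapsack problem, but only by placing the difficulty inside the projection onto the finite set. The same paper shows that convergence can be lost for two half-spaces, for a hyperplane, and after passing to a product space. It ends by asking for a criterion that separates the successes from the failures. To our knowledge, global convergence has not been proved for any NP-complete family of problems whose projections can be computed efficiently.

The aim of this paper is to prove it for all binary linear feasibility problems. We take variables in $\{-1,1\}$ and replace a constraint $g(\xi)\leq0$ by the $n$ convex constraints
$$|\xi(i)|+\eps_i\,g(\xi)\leq1,\qquad i=1,\dots,n,$$
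where the \emph{weights} $\eps_i$ are small and positive. The binary solutions are unchanged. We then apply the basic Douglas--Rachford iteration in the reduced product space studied by Campoy \cite{Campoy}, so that each step consists of averaging, rounding and projecting, much as in the heuristic of \cite{TMBB}. With geometrically decreasing weights, the iteration stops at a solution from every initial point, within an explicit number of steps (Theorem~\ref{th:main}). Finite convergence also holds for all sufficiently small multiples of any rationally independent weight vector (Theorem~\ref{th:generic}). The weights depend on the size of the instance and not on its solutions. The same analysis shows that the iteration can carry out an arbitrary computation from an arbitrary initial point (Theorem~\ref{th:simulation}). Hence, unless $\mathrm{P}=\mathrm{PSPACE}$, an exact criterion for global convergence cannot be testable in polynomial time (Corollary~\ref{cor:pspace}).

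These results concern a formulation designed for the purpose. They do not establish convergence for the formulations used in the experiments above, and our iteration bound is exponential in general. What they show is that the Douglas--Rachford method can be a complete algorithm for combinatorial problems.

Several ingredients have precedents. The boundedness estimate is of the type known for the perceptron \cite{BL,Harks}. Rotation-like dynamics of the method were found for a hyperplane and a doubleton in \cite{BDL}. The search order in Theorem~\ref{th:main} is the pseudo-tree backtracking of \cite{FQ}, and Theorem~\ref{th:simulation} uses the classical master--slave design for circuits with delays \cite{BrS}. PSPACE-hardness of predicting an optimization algorithm was proved for the simplex method in \cite{FS} and for online gradient descent in \cite{CRW}. A continuous-time system designed to avoid traps in satisfiability problems appears in \cite{ET}.

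Section~\ref{sec:prelim} sets up the problem and its formulation. Section~\ref{sec:properties} develops the properties of the resulting Douglas--Rachford operator, and Section~\ref{sec:analysis} uses them to prove the main theorems. Examples and counter-examples follow in Section~\ref{sec:examples}, and open questions in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}
Fix $n\geq4$ and let $V:=\{-1,1\}^n$. We write $\xi(i)$ for the $i$th coordinate of $\xi\in\R^n$, and $t^+:=\max\{t,0\}$. All norms are Euclidean, and intervals of indices contain only integers. Our problem is
\begin{equation}\label{eq:problem}
\text{Find }z\in S:=\{z\in V\mid f_j(z)\leq0\text{ for }j=1,\dots,m\}.
\end{equation}
The following assumption is in force throughout.

\begin{assumption}\label{ass:data}
There are integers $G\geq1$ and $N\geq\max\{n,G\}$ such that each $f_j:\R^n\to\R$ is convex and $N$-Lipschitz, and takes its values on $V$ in $(-\infty,-1]\cup[1,G]$.\qede
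\end{assumption}

\begin{example}[Binary linear programs]\label{ex:ilp}
The substitution $u\mapsto2u-1$ turns an integer linear inequality in $0$-$1$ variables into an inequality $\langle\alpha,z\rangle\leq\beta$ on $V$ with integer data. It is represented by $f(\xi):=2(\langle\alpha,\xi\rangle-\beta)-1$. For a system of such inequalities, Assumption~\ref{ass:data} holds with integers $G$ and $N$ of polynomial bit length. Unused variables may be added to ensure $n\geq4$.\qede
\end{example}

\begin{example}[Clauses]\label{ex:clause}
A clause forbids one assignment $\pi\in\{-1,1\}^I$ to a set $I$ of coordinates. It is represented by
$$f(\xi):=1-\sum_{l\in I}\bigl(1-\pi(l)\xi(l)\bigr).$$
On $V$, this function equals $1$ when $\xi$ agrees with $\pi$, and is at most $-1$ otherwise. For any collection of clauses we may take $G=1$ and $N=n$.\qede
\end{example}

To formulate \eqref{eq:problem}, choose sets $J_1,\dots,J_n$ whose union is $\{1,\dots,m\}$, and weights
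$$0<\eps_i\leq\eps_*:=(5N)^{-7}.$$
Define
\begin{equation}\label{eq:Ci}
g_i:=\max\Bigl\{-1,\max_{j\in J_i}f_j\Bigr\},\qquad
C_i:=\{\xi\in\R^n\mid|\xi(i)|+\eps_ig_i(\xi)\leq1\}.
\end{equation}
Each $g_i$ is convex and $N$-Lipschitz, and takes its values on $V$ in $\{-1\}\cup[1,G]$. A point $z\in V$ lies in $C_i$ exactly when $g_i(z)=-1$. Thus $S=V\cap C_1\cap\dots\cap C_n$. The simplest choice is $J_i=\{1,\dots,m\}$ for all $i$.

Following \cite{Campoy}, we work in $(\R^n)^n$, whose elements are written $x=(x^1,\dots,x^n)$, with the two sets
$$Q:=\{(z,\dots,z)\mid z\in V\},\qquad C:=C_1\times\dots\times C_n.$$
Then $Q$ is finite, $C$ is closed and convex, and $Q\cap C=\{(z,\dots,z)\mid z\in S\}$. Let $P_A$ be the nearest point projector onto a set $A$, and let $R_A:=2P_A-\mathrm{Id}$. The \emph{Douglas--Rachford operator} is
$$\DR(x):=\frac{x+R_C(R_Q(x))}{2},$$
and a \emph{Douglas--Rachford sequence} is any sequence with $x_{k+1}\in\DR(x_k)$ for all $k\geq0$. In components,
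\begin{equation}\label{eq:iteration}
z_k\in P_V\Bigl(\frac1n\sum_{j=1}^nx_k^j\Bigr),\qquad
p_k^i=P_{C_i}(2z_k-x_k^i),\qquad
x_{k+1}^i=x_k^i+p_k^i-z_k.
\end{equation}
The projector $P_V$ takes the sign of each coordinate. Either sign may be chosen at zero, and our convergence results hold for all such choices. As in \cite{ABT}, we call $\{z_k\}$ the \emph{auxiliary sequence}. We say that $\{x_k\}$ \emph{terminates by step $K$} if there is $z\in S$ such that $x_k=(z,\dots,z)$ for all $k\geq K$.

\begin{remark}[Cost of the projections]\label{rem:cost}
If the $f_j$ are affine, then $C_i$ is a polyhedron given by at most $2m+2$ inequalities. For rational data, projecting onto it is a convex quadratic program, and so can be done in polynomial time \cite{KTK}.\qede
\end{remark}

\section{Properties of the Douglas--Rachford Operator}\label{sec:properties}
In this section the sets $J_i$ and the weights are arbitrary, and $S$ may be empty. Fix a sequence satisfying \eqref{eq:iteration}. Let $\nu_k^i:=2z_k-x_k^i-p_k^i$, which is a normal vector to $C_i$ at $p_k^i$. Then
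\begin{equation}\label{eq:nu}
x_{k+1}^i=z_k-\nu_k^i.
\end{equation}
We first show that every sequence enters a fixed ball.

\begin{proposition}\label{prop:bounded}
For all $k$ one has $\|x_{k+1}\|\leq\max\{6n^2,\|x_k\|-1/5\}$.
\end{proposition}
\begin{proof}
By convexity, $g_i\leq G$ on $[-1,1]^n$. As $\eps_iG\leq1/2$, the set $C_i$ contains the ball of radius $1/2$ about the origin. Hence $\langle\nu_k^i,p_k^i\rangle\geq\|\nu_k^i\|/2$.

Write $q:=(z_k,\dots,z_k)$, $p:=(p_k^i)_i$ and $\nu:=(\nu_k^i)_i$. Then $\|q\|=n$, $x_k=2q-p-\nu$ and $2\langle\nu,p\rangle\geq\|\nu\|$. Since $q\in P_Q(x_k)$ and $-q\in Q$, we also have $\langle x_k,q\rangle\geq0$. Therefore
\begin{align*}
\|x_{k+1}\|^2&\leq\|x_k\|^2+2\langle2q-p-\nu,p\rangle+\|p-q\|^2\\
&=\|x_k\|^2-2\langle\nu,p\rangle+2\|q\|^2-\|p-q\|^2\leq\|x_k\|^2-\|\nu\|+2n^2.
\end{align*}
By \eqref{eq:nu}, $\|\nu\|\geq\|x_{k+1}\|-n$, whence $\|x_{k+1}\|^2+\|x_{k+1}\|\leq\|x_k\|^2+3n^2$. If $\|x_{k+1}\|>6n^2$, it follows that
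$$\left(\|x_{k+1}\|+\tfrac15\right)^2\leq\|x_{k+1}\|^2+\tfrac12\|x_{k+1}\|\leq\|x_k\|^2.\qedhere$$
\end{proof}

Let $k_0$ be the first index with $\|x_{k_0}\|\leq6n^2$. Then $k_0\leq\lceil5\|x_0\|\rceil$, and $\|x_k\|\leq6n^2$ for all $k\geq k_0$. Set
$$\bar\eps:=\max_i\eps_i,\qquad\eta:=14N^3\bar\eps,\qquad\theta:=300N^6\bar\eps,$$
and note that $n\eta\leq\theta\leq1/(250N)$. The quantities that govern the iteration are
$$t_k(i):=z_k(i)\,\nu_k^i(i),\qquad h_k(i):=\eps_i\,g_i(p_k^i).$$
We call $t_k(i)$ the \emph{timer} of coordinate $i$. The next proposition shows that it accounts for almost all of $\nu_k^i$.

\begin{proposition}\label{prop:projection}
For $k\geq k_0$ and every $i$, the following hold:
\begin{enumerate}[(i)]
\item $|t_k(i)|\leq7n^2$, $|g_i(p_k^i)|\leq8N^3$ and $|h_k(i)|\leq\eta$;
\item $p_k^i(i)$ is the projection of $2z_k(i)-x_k^i(i)$ onto $[-1+h_k(i),\,1-h_k(i)]$;
\item the vector obtained by deleting the $i$th coordinate of $\nu_k^i$ has norm at most $\eta$, and $\nu_k^i=0$ if $t_k(i)=0$.
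\end{enumerate}
\end{proposition}
\begin{proof}
Write $p$, $\nu$, $h$ for $p_k^i$, $\nu_k^i$, $h_k(i)$, and let $y:=2z_k-x_k^i=p+\nu$. We have $\|y\|\leq2\sqrt n+6n^2\leq7n^2$. Since $0\in C_i$, both $\|p\|$ and $\|\nu\|$ are at most $\|y\|$. Comparing $p$ with a point of $V$ gives $|g_i(p)|\leq G+N(7n^2+\sqrt n)\leq8N^3$. This proves (i).

If $\nu=0$, then (ii) and (iii) are immediate. Otherwise the constraint defining $C_i$ is active at $p$, so that $|p(i)|=1-h>0$. The origin satisfies this constraint strictly. By the formula for the normal cone to a sublevel set \cite[\S23]{Rock},
$$\nu=\lambda\bigl(\operatorname{sign}(p(i))\,e_i+\eps_i\gamma\bigr)$$
for some $\lambda>0$ and $\gamma\in\partial g_i(p)$, where $e_i$ is the $i$th unit vector. As $\eps_i\|\gamma\|\leq\eps_iN\leq1/2$, the number $\nu(i)$ has the sign of $p(i)$, and $|\nu(i)|\geq\lambda/2>0$. This proves (ii) and the second assertion of (iii). Finally $\lambda\leq14n^2$, so the other coordinates of $\nu$ have norm at most $\lambda\eps_iN\leq\eta$.
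\end{proof}

We say that coordinate $i$ \emph{flips at $k$} if $z_k(i)\neq z_{k-1}(i)$. A flip occurs when the timer reaches approximately $n$, and it resets the timer.

\begin{proposition}\label{prop:timer}
Let $k>k_0$, and abbreviate $t_k:=t_k(i)$ and $h_k:=h_k(i)$.
\begin{enumerate}[(i)]
\item If $i$ flips at $k$, then $t_{k-1}\geq n-\theta$ and $t_k\leq0$.
\item If $i$ does not flip at $k$, then $t_{k-1}\leq n+\theta$ and
\begin{equation}\label{eq:timer}
t_k^+=(t_{k-1}+h_k)^+,\qquad t_k\geq\min\{t_{k-1}+1,0\}.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:nu},
$$z_{k-1}(i)\sum_{j=1}^nx_k^j(i)=n-t_{k-1}-z_{k-1}(i)\sum_{j\neq i}\nu_{k-1}^j(i).$$
The last sum is at most $n\eta\leq\theta$ in absolute value. The left-hand side is nonpositive if $i$ flips at $k$, and nonnegative if it does not. This gives both bounds on $t_{k-1}$.

Let $s:=z_k(i)\bigl(2z_k(i)-x_k^i(i)\bigr)$. By Proposition~\ref{prop:projection}(ii),
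\begin{equation}\label{eq:soft}
t_k=(s-1+h_k)^++\min\{s+1-h_k,0\},
\end{equation}
and at most one of the two terms is nonzero. Moreover $x_k^i(i)=z_{k-1}(i)(1-t_{k-1})$. If $i$ flips at $k$, then $s=3-t_{k-1}<0$, so $t_k\leq0$. Otherwise $s=1+t_{k-1}$, and \eqref{eq:timer} follows.
\end{proof}

In particular, if $a\geq k_0$ and $i$ does not flip in $(a,b]$, then
\begin{equation}\label{eq:nonneg}
t_k(i)\geq0\quad\text{for all }k\in[a+7n^2,b].
\end{equation}

The increment $h_k(i)$ involves the value of $g_i$ at $p_k^i$. We now show that $p_k^i$ can be replaced by $z_k$ with little error. An index $k>k_0$ is \emph{regular for $i$} if $z_k=z_{k-1}$ and $t_{k-1}(i)\geq0$.

\begin{lemma}\label{lem:error}
If $k$ is regular for $i$, then
\begin{equation}\label{eq:regular}
t_k(i)=\bigl(t_{k-1}(i)+h_k(i)\bigr)^+,\qquad|h_k(i)-\eps_ig_i(z_k)|\leq3N\eta\,\eps_i.
\end{equation}
If $a\geq k_0$ and $i$ does not flip in $(a,a+\ell]$, then at most $8n^2+2\eta\ell$ indices of this interval are not regular for $i$, and
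\begin{equation}\label{eq:error}
\sum_{k=a+1}^{a+\ell}|h_k(i)-\eps_ig_i(z_k)|\leq\theta(1+\eps_i\ell).
\end{equation}
\end{lemma}
\begin{proof}
Let $k$ be regular for $i$. The identity in \eqref{eq:regular} follows from \eqref{eq:timer}. By \eqref{eq:nu}, $p_k^i-z_k=\nu_{k-1}^i-\nu_k^i$. The $i$th coordinate of this vector has absolute value $|t_{k-1}(i)-t_k(i)|\leq\eta$, and the remaining coordinates have norm at most $2\eta$. Hence $\|p_k^i-z_k\|\leq3\eta$, which gives the inequality in \eqref{eq:regular}.

Between two flips of any coordinate, the positive part of its timer rises from $0$ to at least $n-\theta\geq n/2$, by at most $\eta$ per step. Such flips are therefore at least $n/(2\eta)$ steps apart. So all coordinates together flip at most $n+2\eta\ell$ times in $(a,a+\ell]$. By \eqref{eq:nonneg}, at most $7n^2$ indices of the interval have $t_{k-1}(i)<0$. This proves the count.

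Each index that is not regular contributes at most $(8N^3+G)\eps_i\leq9N^3\eps_i$ to the sum in \eqref{eq:error}. The sum is thus at most
$$\eps_i\bigl(9N^3(8n^2+2\eta\ell)+3N\eta\ell\bigr)\leq72N^5\eps_i+19N^3\eta\,\eps_i\ell\leq\theta(1+\eps_i\ell).\qedhere$$
\end{proof}

We can now describe the auxiliary sequence without reference to $\{x_k\}$. Define the time scales
$$M_i:=\frac n{\eps_i},\qquad T_i:=\frac{M_i}{2G},\qquad D_i:=\left\lceil\frac{4\theta}{\eps_i}\right\rceil.$$
From $\theta\leq1/(250N)$ and $\eps_i\leq\eps_*$ we obtain
\begin{equation}\label{eq:scales}
D_i+2\leq T_i/10,\qquad T_i\leq M_i/2,\qquad7n^2+2\leq M_i/2.
\end{equation}

\begin{proposition}\label{prop:rules}
Let $a\geq k_0$. For every $i$, the following hold:
\begin{enumerate}[(i)]
\item if $t_a(i)\leq1$, and in particular if $i$ flips at $a>k_0$, then $i$ does not flip in $(a,a+T_i]$;
\item if $z_k\notin C_i$ for all $k\in[a,b]$ and $i$ does not flip in $(a,b]$, then $b-a<2M_i$;
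\item if $z_k\in C_i$ for all $k\in[a,a+D_i]$, then $i$ does not flip at $a+D_i+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We drop the argument $i$ from $t_k$ and $h_k$.

\emph{(i)} Suppose the first flip after $a$ occurs at $a+\ell+1$. By Proposition~\ref{prop:timer} and \eqref{eq:error},
$$n-\theta\leq t_{a+\ell}\leq1+\eps_iG\ell+\theta(1+\eps_i\ell).$$
Since $n\geq4$, this gives $\eps_i\ell\geq(n-1-2\theta)/(G+\theta)\geq n/(2G)$. That is, $\ell\geq T_i$.

\emph{(ii)} Let $\ell:=b-1-(a+7n^2)$. By \eqref{eq:scales} we may assume $\ell\geq0$. Since $g_i(z_k)\geq1$ on $[a,b]$, it follows from \eqref{eq:timer}, \eqref{eq:nonneg} and \eqref{eq:error} that
$$n+\theta\geq t_{b-1}\geq\sum_{k=b-\ell}^{b-1}h_k\geq\eps_i\ell-\theta(1+\eps_i\ell).$$
Hence $\ell\leq1.1M_i$, and $b-a<2M_i$ by \eqref{eq:scales}.

\emph{(iii)} Let $b:=a+D_i$. If $i$ flips in $(a,b]$, the claim follows from (i). Otherwise $t_a\leq n+\theta$, and repeated use of \eqref{eq:timer} yields
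$$t_b\leq\max\Bigl\{t_a+\sum_{k=a+1}^bh_k,\ \max_{a<j\leq b}\sum_{k=j+1}^bh_k\Bigr\}.$$
Here $g_i(z_k)=-1$. By \eqref{eq:error}, any of these sums with $\ell$ terms is at most $\theta-(1-\theta)\eps_i\ell$. As $\eps_iD_i\geq4\theta$, we conclude that
$$t_b\leq\max\{n+2\theta-4\theta(1-\theta),\,\theta\}<n-\theta.$$
Thus $i$ does not flip at $b+1$.
\end{proof}

It remains to see that a sufficiently long stay in $S$ is permanent. Let $D:=\max_iD_i$ and $M:=\max_iM_i$.

\begin{lemma}\label{lem:stop}
If $b-D\geq k_0$ and $z_k\in S$ for all $k\in[b-D,b]$, then $\{x_k\}$ terminates by step $b+2M$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:rules}(iii) and induction, $z_k=z_b$ for all $k\geq b$. Fix $i$. By \eqref{eq:nonneg}, every $k>b+7n^2$ is regular for $i$, and then \eqref{eq:regular} gives $t_k(i)\leq(t_{k-1}(i)-0.9\eps_i)^+$ and $t_k(i)\geq0$. Since $t_{b+7n^2}(i)\leq n+\theta$, the timer is zero for all $k\geq b+7n^2+1.2M_i$. For these $k$ we have $\nu_k^i=0$ by Proposition~\ref{prop:projection}(iii), whence $x_{k+1}^i=z_b$. The result follows from \eqref{eq:scales}.
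\end{proof}

\section{Analysis of the Algorithm}\label{sec:analysis}
We now choose the sets $J_i$ and the weights so as to force convergence. The following lemma says that a coordinate finds a workable value, provided such a value is recognized quickly.

\begin{lemma}\label{lem:settle}
Fix a coordinate $i$, an interval $[a,b]$ with $a\geq k_0$, and $w\in[0,T_i/2]$. Suppose each of the values $\pm1$ is labelled \emph{good} or \emph{bad}, with at least one good. Suppose further that, on every subinterval $[a',b']$ on which $z_k(i)$ is constant,
\begin{enumerate}[(a)]
\item if the value is bad, then $z_k\notin C_i$ for all $k\in[a',b']$;
\item if the value is good, then $z_k\in C_i$ for all $k\in[a'+w,b']$.
\end{enumerate}
Then $z_k\in C_i$ for all $k\in[a+3M_i,b]$.
\end{lemma}
\begin{proof}
Divide $[a,b]$ into \emph{runs}, that is, maximal intervals on which $z_k(i)$ is constant. By Proposition~\ref{prop:rules}(ii), a bad run $[a',b']$ has $b'-a'<2M_i$. By Proposition~\ref{prop:rules}(iii), a good run $[a',b']$ with $b'<b$ has $b'-a'<w+D_i$. Since $w+D_i+1\leq T_i$, Proposition~\ref{prop:rules}(i) shows that such a run cannot begin with a flip at some $a'>a$. Every good run is therefore the first run or the last.

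Two consecutive runs cannot both be bad. Hence either $b<a+3M_i$, and there is nothing to prove, or the last run is good and begins no later than $a+(w+D_i+1)+(2M_i+1)$. In the latter case the claim follows from (b), because $2w+D_i+2\leq M_i$ by \eqref{eq:scales}.
\end{proof}

An \emph{elimination forest} for \eqref{eq:problem} is a rooted forest on $\{1,\dots,n\}$, together with a node $i_j$ for each constraint $j$, such that $f_j$ depends only on the coordinate $i_j$ and its ancestors. Let $d_i$ be the number of edges on a longest downward path from $i$, and let $d:=\max_id_i$ be the \emph{height} of the forest. We take
\begin{equation}\label{eq:choice}
J_i:=\{j\mid i_j\text{ is }i\text{ or a descendant of }i\},\qquad\eps_i:=\eps_*\,(12G)^{-d_i}.
\end{equation}
One elimination forest is always available, namely the path with root $n$ and leaf $1$, with $i_j=1$ for all $j$. For this path, \eqref{eq:choice} reads
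\begin{equation}\label{eq:path}
J_i=\{1,\dots,m\},\qquad\eps_i=\eps_*\,(12G)^{1-i}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{th:main}
Let the sets $J_i$ and the weights be given by \eqref{eq:choice} for an elimination forest of height $d$. Let $\{x_k\}$ be a Douglas--Rachford sequence, and set
$$K:=\lceil5\|x_0\|\rceil+6n(5N)^7(12G)^d.$$
Then either: (i) $S\neq\emptyset$ and $\{x_k\}$ terminates by step $K$, or (ii) $S=\emptyset$ and $\{x_k\}$ is bounded but not convergent. In particular, \eqref{eq:problem} has a solution if and only if $z_K$ is one.
\end{theorem}
\begin{proof}
The sequence is bounded by Proposition~\ref{prop:bounded}. If it converges, then $p_k^i-z_k\to0$ for all $i$. As $V$ is finite and each $C_i$ is closed, $z_k\in S$ for large $k$. This settles the case $S=\emptyset$.

Suppose $S\neq\emptyset$. We prove the following claim by induction on $d_i$.

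\emph{Let $a\geq k_0$. Suppose that some point of $V\cap C_i$ agrees with $z_k$ on all proper ancestors of $i$, for all $k\in[a,b]$. Then $z_k\in C_i$ for all $k\in[a+3M_i,b]$.}

On $[a,b]$ the proper ancestors of $i$ have fixed values. Label $\sigma\in\{-1,1\}$ good if there is $z'\in V\cap C_i$ which has these values and satisfies $z'(i)=\sigma$. Label it bad otherwise. By hypothesis at least one value is good. We verify the conditions of Lemma~\ref{lem:settle} with $w:=T_i/2$.

Condition (a) holds because, if $z_k\in C_i$, then $z'=z_k$ shows that $z_k(i)$ is good. For (b), suppose $z_k(i)$ has a constant good value on $[a',b']$, with witness $z'$. Let $l$ be a child of $i$. Then $z'\in C_l$, since $J_l\subset J_i$. Moreover, $z'$ agrees with $z_k$ on the proper ancestors of $l$ for all $k\in[a',b']$. By the induction hypothesis, $z_k\in C_l$ for all $k\in[a'+3M_l,b']$, and
$$3M_l\leq\frac{3M_i}{12G}=w.$$
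Every $j\in J_i$ either belongs to $J_l$ for some child $l$, or has $i_j=i$. In the second case $f_j(z_k)=f_j(z')\leq-1$ on $[a',b']$. Hence $z_k\in C_i$ for all $k\in[a'+w,b']$, which is (b). This argument includes the base case, in which $i$ has no children. The claim now follows from Lemma~\ref{lem:settle}.

Apply the claim to each root, with $a=k_0$ and $b$ arbitrarily large. Its hypothesis holds because $S\neq\emptyset$. Every constraint belongs to $J_i$ for some root $i$, so $z_k\in S$ for all $k\geq k_0+3M$. By Lemma~\ref{lem:stop}, the sequence terminates by step $k_0+3M+D+2M\leq k_0+6M$. Finally, $M=n(5N)^7(12G)^d$.
\end{proof}

\begin{corollary}\label{cor:ilp}
Given a system of integer linear inequalities in binary variables, one can write down in polynomial time a finite set $Q$ and a polyhedron $C$ with the following properties. The points of $Q\cap C$ correspond bijectively to the solutions of the system, both projections are computable in polynomial time, and, if a solution exists, every Douglas--Rachford sequence is eventually constant at a point of $Q\cap C$.
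\end{corollary}
\begin{proof}
Use Example~\ref{ex:ilp} and \eqref{eq:path}, with $Q$ specified by its defining formula. The weights have $O(n\log N)$ bits. Now apply Remark~\ref{rem:cost} and Theorem~\ref{th:main}.
\end{proof}

The weights need not be arranged in a hierarchy. Our second theorem applies to almost every direction of the weight vector. Its proof shows that, until a solution is found, the iteration follows a linear flow on a torus.

\begin{theorem}\label{th:generic}
Let $\omega_1,\dots,\omega_n>0$ be linearly independent over $\mathbb Q$. There are $\tau_0,\kappa>0$, depending only on $\omega$ and $N$, with the following property. If $S\neq\emptyset$, $0<\tau\leq\tau_0$, and
$$J_i=\{1,\dots,m\},\qquad\eps_i=\tau\omega_i\qquad(i=1,\dots,n),$$
then every Douglas--Rachford sequence terminates by step $\lceil5\|x_0\|\rceil+\kappa/\tau$.
\end{theorem}
\begin{proof}
Write $g$ for the common function $g_i$. All implied constants depend only on $\omega$ and $N$, and $\tau$ is taken sufficiently small in terms of these. Thus $\eta$ and $\theta$ are $O(\tau)$, $D=O(1)$, and $T_i$ and $M_i$ are of exact order $1/\tau$.

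For $\sigma\in V$, let $B_\sigma$ be the set of points of the torus $(\R/2\mathbb Z)^n$ whose $i$th coordinate is at distance less than $1/8$ from $1-\sigma(i)/2$, for every $i$. By Kronecker's theorem, every forward orbit of the flow $\varphi\mapsto\varphi+s\omega/n$ is dense in the torus. By compactness there is $L>0$, depending only on $\omega$, such that every orbit meets every $B_\sigma$ at some time $s\in[0,L]$.

Let $k_1:=k_0+1$ and $W:=[k_1,k_1+(L+2)/\tau]$. By Lemma~\ref{lem:stop}, it suffices to show that $z_k\in S$ for $D+1$ consecutive indices of $W$. Suppose not. By Proposition~\ref{prop:rules}(i), there are $O(1)$ flips in $W$. Hence only $O(1)$ indices of $W$ have $z_k\in S$. By Lemma~\ref{lem:error}, applied between consecutive flips of $i$, only $O(1)$ indices of $W$ fail to be regular for $i$.

Let $\mu_k(i)$ be the integer which lies in $\{0,1\}$ for $k=k_1$, increases by one at each flip of $i$, and satisfies $z_k(i)=(-1)^{\mu_k(i)}$. Define
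$$\varphi_k(i):=\mu_k(i)+\frac{t_k(i)^+}n,\qquad s_k:=\tau\sum_{j=k_1+1}^kg(z_j).$$
By Proposition~\ref{prop:timer}, $t_k(i)\leq n+2\theta$ for all $k\geq k_1$. Consider the increment $\varphi_k(i)-\varphi_{k-1}(i)$ for $k\in W\setminus\{k_1\}$.
\begin{itemize}
\item If $k$ is regular for $i$ and $z_k\notin S$, then $h_k(i)>0$ by \eqref{eq:regular}, and the increment equals $\tau\omega_ig(z_k)/n+O(\tau^2)$.
\item If $i$ flips at $k$, the increment equals $1-t_{k-1}(i)/n=O(\tau)$.
\item In every other case it is $O(\tau)$, by \eqref{eq:timer}.
\end{itemize}
The last two cases occur $O(1)$ times, and the first occurs $O(1/\tau)$ times. Summing, we obtain
\begin{equation}\label{eq:flow}
\varphi_k=\varphi_{k_1}+s_k\,\omega/n+O(\tau)\qquad\text{for all }k\in W.
\end{equation}

Fix $\sigma\in S$, and choose $s\in[0,L]$ with $\varphi_{k_1}+s\omega/n\in B_\sigma$. On $W$ we have $s_k\geq\tau(k-k_1)-O(\tau)$ and $|s_k-s_{k-1}|\leq G\tau$. So there is an index $k\in[k_1,k_1+(L+1)/\tau]$ with $|s_k-s|\leq G\tau$, and then $[k,k+D]\subset W$. By \eqref{eq:flow}, for each $j\in[k,k+D]$ the number $\varphi_j(i)$ is within $1/4$ of $1-\sigma(i)/2$ modulo $2$. Since $0\leq\varphi_j(i)-\mu_j(i)\leq1+O(\tau)$, the integer $\mu_j(i)$ is even if $\sigma(i)=1$ and odd if $\sigma(i)=-1$. Thus $z_j=\sigma$ for all $j\in[k,k+D]$, a contradiction.
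\end{proof}

In the two preceding theorems the iteration performs an exhaustive search. Our last theorem shows that, with auxiliary variables, it can follow any other search strategy at a polynomial cost per step. All circuits below have gates with at most two inputs.

\begin{theorem}\label{th:simulation}
Let a boolean circuit compute a map $F:\{-1,1\}^r\to\{-1,1\}^r$ and membership of a set $A\subset\{-1,1\}^r$. One can construct in polynomial time a system of clauses in $n$ variables, together with sets $J_i$ and weights, such that:
\begin{enumerate}[(i)]
\item the projection of $S$ onto the first $r$ coordinates is $A$, and any point of $A$ can be extended to a point of $S$ in polynomial time;
\item if every orbit of $F$ meets $A$ within $E$ steps, then every Douglas--Rachford sequence terminates by step $\lceil5\|x_0\|\rceil+O(n^9(E+1))$;
\item if some orbit of $F$ never meets $A$, then some Douglas--Rachford sequence has $z_k\notin S$ for all $k$.
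\end{enumerate}
\end{theorem}
\begin{proof}
The coordinates are two \emph{registers} $u,v\in\{-1,1\}^r$, one coordinate for each gate, and a \emph{clock} $c$. The circuit takes $u$ as input, and we may assume that each output is a separate gate. To each coordinate $i$ we attach a condition:
\begin{itemize}
\item for a gate, that its value is the one determined by its inputs;
\item for $v(l)$, that $c=-1$ or $v(l)$ equals the output gate for the $l$th coordinate of $F$;
\item for $u(l)$, that $c=1$ or $u(l)=v(l)$;
\item for $c$, that the output gate for $A$ reports membership.
\end{itemize}
Each condition involves at most three coordinates, and so is a conjunction of at most eight clauses. Let $J_i$ consist of these clauses. Then $z\in V$ lies in $C_i$ exactly when the condition of $i$ holds. We have $G=1$ and $N=n$, and (i) is clear.

Give weight $\eps_*$ to every coordinate other than the clock, and write $M'$, $T'$, $D'$ for their common time scales. Let $\Delta:=3nM'$, and choose the weight of the clock so that $M_c=8\Delta$. Then $T_c=4\Delta$ and $M_c=O(n^9)$. A \emph{phase} is a maximal interval of $[k_0,\infty)$ on which the clock is constant. The \emph{held} register of a phase is $u$ if $c=1$, and $v$ if $c=-1$. Its conditions hold throughout the phase.

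Consider a phase beginning at $a$. By Proposition~\ref{prop:rules}(iii), the held register is constant from $a+D'$ to the end of the phase. Order the remaining coordinates other than the clock as follows: the gates and then $v$ if $c=1$; the register $u$ and then the gates if $c=-1$. In both cases each gate comes after its inputs. Once the held register and the earlier coordinates are constant, the condition of the next coordinate holds for exactly one of its two values. By Lemma~\ref{lem:settle} with $w=0$, it has that value from $3M'$ steps later to the end of the phase. Hence, from $a+\Delta$ to the end of the phase, $z_k$ is constant and satisfies all conditions except possibly that of the clock. We call this the \emph{settled state} of the phase. In it, $v=F(u)$ if $c=1$, and $u=v$ if $c=-1$.

If the settled state has $u\notin A$, then the phase ends within $\Delta+2M_c$ steps, by Proposition~\ref{prop:rules}(ii). If it has $u\in A$, then by Proposition~\ref{prop:rules}(iii) the phase is either infinite or ends within $\Delta+D_c+1<T_c$ steps. In particular, every finite phase lasts at most $3M_c$ steps. By Proposition~\ref{prop:rules}(i), every phase after the first lasts at least $T_c$ steps. Such a phase therefore reaches its settled state, and is infinite if and only if that state has $u\in A$.

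Call a finite phase \emph{complete} if the conditions of all coordinates other than the clock hold at its last $D'+1$ indices. Every finite phase after the first is complete. By Proposition~\ref{prop:rules}(iii), in a phase which follows a complete one, the held register retains the value it had at the end of the complete phase. Consequently, starting from a complete phase with $c=-1$, the settled values of $u$ in successive phases with $c=-1$ form an orbit of $F$.

Under the hypothesis of (ii), there are therefore at most $2E+3$ phases. The last one is infinite, and its settled state lies in $S$. Lemma~\ref{lem:stop} now gives (ii).

For (iii), let $u_0$ have an orbit that avoids $A$. Let $z$ have $u=v=u_0$, $c=-1$ and correct gate values, and take $x_0:=(z,\dots,z)$. Then $k_0=0$ and $z_0=z$. Formula \eqref{eq:soft} with $s=1$, which also applies at $k=k_0$, gives $t_0(i)\leq\eta$ for all $i$. By Proposition~\ref{prop:rules}(i), nothing flips in $(0,T']$. By Proposition~\ref{prop:rules}(iii) and induction, $z_k=z$ throughout the first phase. This phase is finite, since $u_0\notin A$, and so it is complete. It follows that every phase is finite, and that the held register always contains a point of the orbit of $u_0$. In a point of $S$, however, the held register belongs to $A$. Hence $z_k\notin S$ for all $k$.
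\end{proof}

\begin{corollary}\label{cor:pspace}
It is PSPACE-hard to decide, given $Q$, a rational polyhedron $C$ of the above form and a point of $Q\cap C$, whether every Douglas--Rachford sequence converges. The same holds for deciding whether every auxiliary sequence meets $S$.
\end{corollary}
\begin{proof}
Take a deterministic polynomial-space machine and an input for it. Encode configurations by strings of a fixed polynomial length $\ell$, and adjoin an $\ell$-bit counter. Let $F$ advance the configuration by one step and increase the counter, except that it returns the initial configuration with counter zero when the counter is full. Halting configurations and invalid encodings are left unchanged when advanced. Let $A$ consist of the pairs whose configuration is accepting. Both $F$ and $A$ have circuits constructible in polynomial time, and a point of $A$ is easily written down.

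Every orbit of $F$ passes through the initial configuration with counter zero. If the machine accepts, it does so in fewer than $2^\ell$ steps, so every orbit meets $A$. If it does not accept, the orbit of this initial pair avoids $A$. Now apply Theorem~\ref{th:simulation}. As noted in the proof of Theorem~\ref{th:main}, a sequence with $z_k\notin S$ for all $k$ cannot converge.
\end{proof}

\section{Examples and Counter-Examples}\label{sec:examples}
We give two applications of Theorem~\ref{th:main}, followed by two examples concerning the role of the weights.

\begin{example}[Knapsack feasibility]
The knapsack problem considered in \cite{ABT} asks for a binary vector satisfying two linear inequalities. There, one inequality is absorbed into the finite set, and projecting onto that set is NP-hard. With \eqref{eq:path}, each $C_i$ is instead an intersection of six half-spaces. Its projector can be evaluated in $O(n)$ arithmetic operations by trying each possible active set. A step of \eqref{eq:iteration} thus costs $O(n^2)$ operations, and Theorem~\ref{th:main} gives finite convergence from every initial point on every feasible instance with integer data.\qede
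\end{example}

\begin{example}[Satisfiability]
For a satisfiable system of clauses, Example~\ref{ex:clause} and Theorem~\ref{th:main} give termination within
$$\lceil5\|x_0\|\rceil+O(n^8\,12^d)$$
steps, whatever the number of clauses. Graph coloring and Sudoku are included through their usual encodings.

Join two variables when they occur in a common clause. If the resulting graph has treewidth $w\geq1$, there is an elimination forest of height $O(w\log n)$ \cite{BGHK}, and the second term in the bound is $n^{O(w)}$. If the graph is planar, repeated use of the separator theorem \cite{LT} gives height $O(\sqrt n)$, and the second term is $2^{O(\sqrt n)}$.\qede
\end{example}

\begin{example}[Failure for equal weights]
Let $n$ be even, and take the single constraint $f(\xi):=|\xi(1)+\dots+\xi(n)|-1$. Then $S$ consists of the $\binom n{n/2}$ balanced sign vectors. Let all $J_i$ contain this constraint, let all weights be equal, and let every entry of $x_0$ be $1$.

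The sets $Q$ and $C$ and the point $x_0$ are invariant when a permutation is applied simultaneously to the copies and to the coordinates. Suppose ties in $P_V$ are always resolved as $+1$. By induction, every $x_k$ is invariant, so the average in \eqref{eq:iteration} has equal coordinates. Hence $z_k=\pm(1,\dots,1)\notin S$ for all $k$. Smallness of the weights is therefore not enough in Theorem~\ref{th:generic}.\qede
\end{example}

\begin{example}[The convex relaxation is uninformative]
Since $g_i\leq G$ on $[-1,1]^n$, every $C_i$ contains the cube $(1-\eps_*G)[-1,1]^n$. The convex hull of $Q$ thus meets $C$, whether or not \eqref{eq:problem} has a solution. The convergence in Theorem~\ref{th:main} is not a consequence of an exact convex relaxation. This also marks a difference from the half-space case. There, an infeasible problem makes the iterates diverge to infinity \cite{ABT}. Here they remain bounded, and infeasibility is certified by $z_K\notin S$.\qede
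\end{example}

\section{Conclusion}\label{sec:conclusion}
We have shown that the basic Douglas--Rachford method, applied to a suitable formulation with efficiently computable projections, solves every feasible binary linear program from every initial point in finitely many steps. The formulation works because its constraints are weak. Each normal vector builds up slowly while a constraint is violated, and the rates at which it does so determine the order of the search. Corollary~\ref{cor:pspace} shows that the class of globally convergent formulations is too rich to have an efficiently testable description, unless $\mathrm{P}=\mathrm{PSPACE}$.

Two questions seem natural. The first is whether a comparable theorem holds for Pierra's original reformulation \cite{Pierra}, in which one of the two sets is a linear subspace. The second is whether, for weights of moderate size and with each $J_i$ containing only the constraints that involve coordinate $i$, the method is provably fast on natural families of random instances.

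\end{document}
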